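\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\coker}{coker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\title{The Supernatural Series That Come from Coherent Sheaves, in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, over an arbitrary field, which series of supernatural tables are multiples of cohomology tables of coherent sheaves on projective space. The answer does not depend on the field: a multiple of each such table is realized by a single sheaf over $\ZZ$.
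\end{abstract}

\section*{Introduction}

Fix $n\ge1$. A \emph{table} is an array of real numbers $\gamma_{i,d}$ with $0\le i\le n$ and $d\in\ZZ$. The basic example is the cohomology table $\gamma(\cF)=(h^i\cF(d))$ of a coherent sheaf on $\PP^n_\KK$, where $\KK$ is a field.

A \emph{root sequence} of length $s\le n$ is a sequence of integers $z=(z_1>\dots>z_s)$. We set $z_0=\infty$ and $z_i=-\infty$ for $i>s$, and compare root sequences termwise. The \emph{supernatural table} $\gamma^z$ has entry $\prod_{k=1}^s|d-z_k|$ at $(i,d)$ if $z_i>d>z_{i+1}$, and zeros elsewhere. It is the table of a vector bundle on $\PP^s\subset\PP^n$ \cite{ES1}. By a \emph{supernatural series} we mean any entrywise convergent sum $\sum q_z\gamma^z$ with real $q_z\ge0$.

Eisenbud and Schreyer \cite[Theorem 0.2]{ES2} proved that every cohomology table is the sum of a unique supernatural series supported on a chain. This is only a necessary condition, and Erman and Sam \cite[\S1.2]{ErS} asked which series come from sheaves, at least up to a multiple. Say that a table has \emph{polynomial tails} if $\gamma_{i,d}=0$ for $i>0$ and $d\gg0$, and there are polynomials $p_i$ with $\gamma_{i,d}=p_i(d)$ for $d\ll0$.

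\begin{theorem}\label{converse}
Let $\KK$ be any field. A table is a positive rational multiple of the cohomology table of a coherent sheaf on $\PP^n_\KK$ if and only if it is the sum of a supernatural series, has rational entries, and has polynomial tails.
\end{theorem}

The condition on tails is not automatic, as $\sum_{k\ge2}2^{-k}\gamma^{(0,-k)}$ shows. Nor can the multiple be avoided: a sheaf on $\PP^2$ with the integral table $\frac12\gamma^{(0,-3)}$ would be a line bundle with intermediate cohomology.

Behind Theorem \ref{converse} is a sharper statement, in which the infinite series is replaced by a finite sum. To formulate it we compress the tails into $n+1$ new columns. Fix an integer $m$, the \emph{level}. The space $V$ of real polynomials of degree $\le n$ has the basis
$$N_j(x)=\binom{m-1-x}{j},\qquad 0\le j\le n.$$
The \emph{columns} of level $m$ are the integers $d\ge m$ and symbols $\omega_0,\dots,\omega_n$, ordered by
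$$\cdots>m+1>m>\omega_0>\omega_1>\dots>\omega_n.$$
Each column $\alpha$ gives a functional $\ell_\alpha$ on $V$: we put $\ell_d(f)=f(d)$, and let $\ell_{\omega_j}(f)$ be the coefficient of $N_j$ in $f$. If the rows of $\gamma$ agree with polynomials $p_i\in V$ for $d<m$, we identify $\gamma$ with its \emph{extended table} $(\gamma_{i,\alpha})$, where $\gamma_{i,\omega_j}=\ell_{\omega_j}(p_i)$. For $e\le n$ put
$$D(\alpha_0,\dots,\alpha_e)=\det\big(\ell_{\alpha_k}(N_j)\big)_{0\le k,j\le e}.$$
To $n$ columns $\zeta=(\zeta_1>\dots>\zeta_n)$ we attach the \emph{pure table}
$$
\pi^\zeta_{i,\alpha}=
\begin{cases}
|D(\alpha,\zeta_1,\dots,\zeta_n)|&\text{if }\zeta_i>\alpha>\zeta_{i+1},\\
0&\text{otherwise,}
\end{cases}
$$
where conditions involving $\zeta_0$ or $\zeta_{n+1}$ are omitted. The sequences $\zeta$ are again ordered termwise.

\begin{theorem}\label{main}
Let $\gamma$ be the sum of a supernatural series, and suppose that it has polynomial tails.
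\begin{enumerate}
\item For each level $m\ll0$ there is a unique expression $\gamma=\sum c_\zeta\pi^\zeta$ in which the $\zeta$ form a finite chain and the $c_\zeta$ are positive. Each $\pi^\zeta$ is the cohomology table of a coherent sheaf over every infinite field.
\item If $\gamma$ is rational, then so are the $c_\zeta$. In this case there are an integer $k>0$ and a coherent sheaf $\cF$ on $\PP^n_\ZZ$, flat over $\ZZ$, such that $H^i(\cF(d))$ is free of rank $k\gamma_{i,d}$ for all $i$ and $d$.
\end{enumerate}
\end{theorem}

\begin{example}
On $\PP^3$, the pure table of level $0$ with $\zeta=(2,0,\omega_1)$ is
$$
\begin{array}{cccc|cccccc|c}
5&9&&&&&&&&&3\\
&&&4&&&&&&&2\\
&&&&&3&&&&&1\\
&&&&&&&14&44&\cdots&0\\ \hline
\omega_3&\omega_2&\omega_1&\omega_0&0&1&2&3&4&\cdots&\alpha\backslash i
\end{array}
$$
It belongs to a sheaf of rank $5$ with $h^2\cF(d)=4$ for all $d<0$.

On $\PP^2$, let $\cI$ be the ideal sheaf of a point and $L$ a line. At level $0$ we have $\pi^{(k-1,\omega_1)}=\gamma(\cI^k)$ and $\pi^{(0,\omega_2)}=\gamma(\cO_L(-1))$. The infinite series begun in \cite[Example 0.5]{ES2} becomes
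$$
\gamma(\cI\oplus\cO_L(-4))=\tfrac14\gamma(\cI^4)+\tfrac1{12}\gamma(\cI^3)+\tfrac16\gamma(\cI^2)+\tfrac12\gamma(\cI)+\gamma(\cO_L(-1)).
$$
\end{example}

One consequence is that the transfinite algorithm of \cite{ES2} never leaves the cone of cohomology tables. We record this together with answers to the two questions raised after Theorem 0.2 there. Recall that the arithmetic degree $\adeg_s\cF$ is the sum, over the $s$-dimensional subvarieties $X$, of $\deg X$ times the length of the largest finite length submodule of the stalk $\cF_X$.

\begin{corollary}\label{segments}
Let $\gamma(\cF)=\sum_{z\in Z}q_z\gamma^z$, with $Z$ a chain and all $q_z>0$. Over any field, the sum over each interval of $Z$ is a rational multiple of a cohomology table. All the $q_z$ are rational, and those with $z$ of length $s$ add up to $\adeg_s\cF/s!$. In particular, $\cF$ is torsion-free if and only if every $z\in Z$ has length $n$.
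\end{corollary}

For vector bundles the classification is due to Eisenbud and Schreyer \cite{ES1}. Beyond \cite{ES2}, the closest earlier work is that of Fl\o ystad \cite{F}, who conjectured a finite description of the hypercohomology tables of complexes under regularity hypotheses. The idea of determining a table by the vanishing of some values and some binomial coefficients of its Hilbert polynomial is his. We use a different basis for the tails, and we do not treat complexes. Finite decompositions of local cohomology tables were found by De Stefani and Smirnov \cite{DS} for modules of dimension at most two. Further special classes of modules are treated in \cite{CD,M}.

The decomposition in Theorem \ref{main} is computed by a finite version of the greedy algorithm of \cite{ES2}. Write $\alpha^-$ for the column immediately below $\alpha$. A \emph{corner} of $\zeta$ is a pair $(i,\zeta_i^-)$ such that $\zeta_i^-$ exists and is not a term of $\zeta$.

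\begin{algorithm}\label{alg}
The input is an extended table $\gamma$ of level $m$ and an integer $B\ge m+n$ such that $\gamma_{i,d}=0$ for $i>0$ and $d\ge B-n$.
\begin{enumerate}
\item Start with $\zeta=(B,B-1,\dots,B-n+1)$.
\item While $\zeta$ has a corner, let $c_\zeta$ be the least ratio of the entries of $\gamma$ and $\pi^\zeta$ at a corner. Subtract $c_\zeta\pi^\zeta$ from $\gamma$, and lower $\zeta_i$ to $\zeta_i^-$ for one corner at which the minimum is attained.
\item Now $\zeta=(\omega_1,\dots,\omega_n)$. Put $c_\zeta=\gamma_{0,\omega_0}$.
\end{enumerate}
\end{algorithm}

\noindent\emph{Outline of the proof.}
There are two difficulties. The first is that the algorithm needs inequalities involving the new columns, and these are stronger than the inequalities of \cite{ES2}. The Positivity Theorem, stated in \S\ref{functionals}, says that they nevertheless hold once the level is low enough. From it we deduce in \S\ref{subtracting} that the algorithm works. The second difficulty is to construct sheaves with the pure tables in arbitrary characteristic. This is the Existence Theorem, stated in \S\ref{mainproof}, where we derive the results above.

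Positivity is proved in \S\ref{positivityproof}. In \S\ref{branching} we use Lagrange interpolation to build a characteristic-free substitute for the branching of representations of general linear groups, and in \S\ref{existenceproof} we iterate it to obtain the sheaves.

\section{Functionals on Extended Tables}\label{functionals}

We use the following theorem of Gessel and Viennot \cite{GV}. For strictly increasing sequences of non-negative integers $(a_k)$ and $(b_k)$, the determinant $\det\binom{a_k}{b_l}$ is positive if $b_k\le a_k$ for all $k$, and is zero otherwise.

\begin{lemma}\label{signs}
Let $\alpha_0>\dots>\alpha_e$ be columns, with $e\le n$. If $\alpha_e=\omega_h$ with $h>e$, then $D(\alpha_0,\dots,\alpha_e)=0$. Otherwise
$$D(\alpha_0,\dots,\alpha_e)=\det\binom{d-m+j}{j}>0,$$
where $d$ runs through the integers among the $\alpha_k$, and $j$ through the indices in $[0,e]$ such that $\omega_j$ is not among the $\alpha_k$, both in increasing order.
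\end{lemma}

\begin{proof}
In the first case the last row is zero. In the second, suppose that $t$ of the columns are integers, and expand along the other rows, which are unit vectors. This gives the sign $(-1)^{\sum j-\binom t2}$. It is cancelled by the signs in $N_j(d)=(-1)^j\binom{d-m+j}{j}$ and by reversing the $t$ remaining rows. Positivity follows from $\binom{a+j}{j}=\sum_l\binom al\binom jl$, the Cauchy--Binet formula and the theorem just quoted.
\end{proof}

Put $\chi_\alpha^{\le h}(\gamma)=\sum_{i\le h}(-1)^i\gamma_{i,\alpha}$ and $\chi_\alpha=\chi^{\le n}_\alpha$. We say that $P\in V$ is the \emph{Hilbert polynomial} of an extended table if $\chi_\alpha=\ell_\alpha(P)$ for every column $\alpha$. By Lemma \ref{signs} we have $\chi_\alpha(\pi^\zeta)=D(\alpha,\zeta_1,\dots,\zeta_n)$. Thus $\pi^\zeta$ has a Hilbert polynomial, and it spans the common kernel of the $\ell_{\zeta_i}$.

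\begin{lemma}\label{growth}
If $\gamma=\sum q_z\gamma^z$ is a supernatural series with polynomial tails, then the roots that occur are bounded above, and
$$\lim_{d\to-\infty}\frac{\gamma_{i,d}}{|d|^i}=\sum_{z\text{ of length }i}q_z<\infty.$$
In particular $\deg p_i\le i$. For $m\ll0$ the extended table of $\gamma$ is non-negative, has a Hilbert polynomial, and satisfies $\gamma_{i,\omega_j}=0$ for $j>i$.
\end{lemma}

\begin{proof}
If $z$ is not empty, $\gamma^z$ has a nonzero entry with $i>0$ and $d\ge z_1-n$. So all roots that occur are less than some integer $B$. For $d<B$ we have $\gamma^z_{i,d}\le(B-d)^i\gamma^z_{0,B}$. The ratio $\gamma^z_{i,d}/|d|^i$ tends to $1$ if $z$ has length $i$, and to $0$ otherwise. The formula follows by dominated convergence.

The function $d\mapsto\chi_d(\gamma)$ on $\ZZ$ is a pointwise limit of elements of $V$. It therefore lies in $V$ and equals $\sum(-1)^ip_i$, which is thus a Hilbert polynomial. Finally, $\ell_{\omega_j}(f)=(\delta^jf)(m-1)$, where $\delta f(x)=f(x-1)-f(x)$. If a polynomial is non-negative for $x\ll0$, then so is its image under $\delta$.
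\end{proof}

Given columns $\alpha=(\alpha_0>\dots>\alpha_{n+1})$, set $r_k=D(\alpha_0,\dots,\widehat{\alpha_k},\dots,\alpha_{n+1})$. These numbers are positive, and since $\dim V=n+1$,
\begin{equation}\label{relation}
\sum_{k=0}^{n+1}(-1)^kr_k\,\ell_{\alpha_k}(f)=0\qquad\text{for all }f\in V.
\end{equation}
For $j\ge1$ let $\phi^j_k$ be $k$, $k-1$ or $k-2$ according as $k<j$, $k=j$ or $k>j$. Define
$$L(\alpha,j)=\sum_{k=0}^{n+1}(-1)^kr_k\,\chi_{\alpha_k}^{\le\phi^j_k}.$$

For integer columns these functionals are those of Eisenbud and Schreyer. They prove in \cite[Theorem 1.2]{ES2} that for $1\le j\le s\le n$ and integers $d_0>\dots>d_{s+1}$, every cohomology table satisfies
\begin{equation}\label{ESineq}
\sum_{k=0}^{s+1}(-1)^k\frac{\chi_{d_k}^{\le\phi^j_k}(\gamma)}{\prod_{l\ne k}|d_k-d_l|}\ge0.
\end{equation}
The sum of any supernatural series therefore satisfies \eqref{ESineq} as well. We need the following extension.

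\begin{theorem}[Positivity]\label{positive}
Let $\gamma$ be the sum of a supernatural series with polynomial tails, and let $B\in\ZZ$. At every level $m\ll0$ we have $L(\alpha,j)(\gamma)\ge0$ for all $1\le j\le n$ and all $\alpha$ with $\alpha_0\le B$.
\end{theorem}

\section{Subtracting Finitely Often}\label{subtracting}

The next argument adapts the proof of \cite[Proposition 2.1]{ES2}.

\begin{proposition}\label{greedy}
Let $\gamma$ be the sum of a supernatural series with polynomial tails, and choose $B$ so that $\gamma_{i,d}=0$ for $i>0$ and $d\ge B-n$. For $m\ll0$, Algorithm \ref{alg} produces numbers $c_\zeta\ge0$ with $\gamma=\sum c_\zeta\pi^\zeta$.
\end{proposition}

\begin{proof}
Take $m$ low enough for Lemma \ref{growth} and Theorem \ref{positive}. The algorithm stops, because only finitely many columns lie below $B$. Let $\gamma'$ and $\zeta$ be the current table and sequence. By construction, $\gamma'$ has a Hilbert polynomial, and
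\begin{align}
\gamma'_{i,\alpha}&=0&&\text{for }i\ge1,\ \alpha\ge\zeta_i,\label{upper}\\
\gamma'_{i,\alpha}&=\gamma_{i,\alpha}&&\text{for }i<n,\ \alpha\le\zeta_{i+1}.\label{lower}
\end{align}
We claim that rows $1,\dots,n$ remain non-negative.

Suppose this holds for $\gamma'$. Then $c_\zeta\ge0$, and $\gamma''=\gamma'-c_\zeta\pi^\zeta$ is non-negative at the corners. It also satisfies \eqref{upper} and \eqref{lower}. The only other entries to check are at $(j,\beta)$ with $j\ge1$ and $\zeta_j^->\beta>\zeta_{j+1}$. Take
$$\alpha=(\zeta_1,\dots,\zeta_j,\zeta_j^-,\beta,\zeta_{j+1},\dots,\zeta_n).$$
Applying \eqref{relation} to the Hilbert polynomial of $\gamma''$ and using \eqref{upper}, we get
$$r_{j+1}\gamma''_{j,\beta}=r_j\gamma''_{j,\zeta_j^-}+L(\alpha,j)(\gamma'').$$
The functional $L(\alpha,j)$ involves only entries covered by \eqref{lower}. So the last term equals $L(\alpha,j)(\gamma)\ge0$, and the claim follows.

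At the end $\zeta=(\omega_1,\dots,\omega_n)$. Rows $1,\dots,n$ of $\gamma'$ then vanish by \eqref{upper}, \eqref{lower} and Lemma \ref{growth}. So do the entries at $(0,\omega_j)$ for $j>0$. The Hilbert polynomial is thus constant, and $\gamma'=\gamma'_{0,\omega_0}\pi^\zeta$. Every earlier sequence had first term $\ge\omega_0$, so $\gamma'_{0,\omega_0}=\gamma_{0,\omega_0}\ge0$.
\end{proof}

\section{Proof of the Main Results}\label{mainproof}

The remaining ingredient is the following.

\begin{theorem}[Existence]\label{existence}
Every pure table $\pi^\zeta$ is the cohomology table of a coherent sheaf on $\PP^n_\KK$ for every infinite field $\KK$. Moreover, for some $k>0$ there is a $\ZZ$-flat coherent sheaf $\cF$ on $\PP^n_\ZZ$ with $H^i(\cF(d))$ free of rank $k\pi^\zeta_{i,d}$ for all $i,d$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{greedy} gives the decomposition, after zero terms are discarded. Its coefficients are rational if $\gamma$ is. The assertions about sheaves follow from Theorem \ref{existence} by taking direct sums.

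For uniqueness, note that $\pi^\eta$ satisfies \eqref{upper} if and only if $\eta\le\zeta$. Indeed, if $i$ is the largest index with $\eta_i>\zeta_i$, then $\pi^\eta_{i,\zeta_i}>0$. Hence in any positive decomposition along a finite chain, the top of the chain is the least $\zeta$ for which the sum satisfies \eqref{upper}. Two such decompositions thus have the same top. Subtract the smaller of the two top terms from both, and use induction on the total number of terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The conditions are necessary by \cite[Theorem 0.2 and Proposition 3.1]{ES2} and Serre vanishing. Conversely, take the sheaf $\cF$ of Theorem \ref{main}(2). The \v Cech complex of $\cF(d)$ has flat terms and free cohomology, so its cohomology commutes with $\otimes_\ZZ\KK$. Hence $\gamma(\cF\otimes\KK)=k\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{segments}]
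For $d\ll0$, Serre duality gives
$$h^s\cF(d)=h^0\big(\mathcal Ext^{n-s}(\cF,\cO)(-n-1-d)\big).$$
This Ext sheaf has dimension $\le s$, and by local duality its degree in dimension $s$ is $\adeg_s\cF$. So Lemma \ref{growth} gives the formula for the sum of the $q_z$. The last assertion follows, since $\adeg_s\cF>0$ exactly when $\cF$ has an associated subvariety of dimension $s$.

Let $w\in Z$ have length $s$. Put $\gamma'=\sum_{z\le w}q_z\gamma^z$ and $T_w(d)=\chi_d(\gamma')$, a polynomial of degree $s$. The number $\chi_d^{\le i-1}(\gamma^z)$ is $0$ if $d\le z_i$, and is $\chi_d(\gamma^z)$ if $d\ge z_i$. So for $1\le i\le s$,
$$
\chi_d^{\le i-1}(\gamma')=
\begin{cases}
\chi_d^{\le i-1}(\gamma(\cF))&\text{if }d\le w_i,\\
T_w(d)&\text{if }d\ge w_i.
\end{cases}
$$
The rows of $\gamma'$ above $s$ vanish. Thus $\gamma'$ has polynomial tails, and it is rational if $T_w$ is. Moreover the $s$ values $T_w(w_i)$ are integers. So $T_w$ is rational as soon as its leading coefficient $\sigma_w$ is.

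For the largest $w$ of length $s$ we have $\sigma_w=\adeg_s\cF/s!$. Each $w$ has only finitely many elements of the same length above it, so we may descend by induction. Suppose $\sigma_w$ is rational. If $w$ is the last element of length $s$, then $q_w=\sigma_w$. Otherwise let $w'$ be the next one, and take the largest $i$ with $w'_i<w_i$. Then $w'_i$ is not a term of $w$, and
$$q_w\prod_k(w'_i-w_k)=T_w(w'_i)-T_{w'}(w'_i)$$
is rational. Hence $q_w$ and $\sigma_{w'}=\sigma_w-q_w$ are rational.

Every nonempty subset of $Z$ has a largest element. So the sum over an interval is one of the tables $\gamma'$ or a difference of two of them, and Theorem \ref{converse} applies to it.
\end{proof}

\section{Proof of the Positivity Theorem}\label{positivityproof}

Write $[f_1,\dots,f_s\mid\alpha_1,\dots,\alpha_s]=\det(\ell_{\alpha_k}(f_l))$.

\begin{lemma}\label{far}
Let $f_1,\dots,f_s\in V$ have strictly increasing degrees and be positive for $x\ll0$. There is an integer $\tau$ such that $[f_1,\dots,f_s\mid\alpha_1,\dots,\alpha_s]\ge0$ for every level $m\le\tau$ and all columns with $\tau>\alpha_1>\dots>\alpha_s$.
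\end{lemma}

\begin{proof}
Put $e_l=\deg f_l$. For $j_1<\dots<j_s$, the determinant at the columns $\omega_{j_k}$ of level $\tau$ is $\det((\delta^{j_k}f_l)(\tau-1))$. If $j_k>e_k$ for some $k$, a block of zeros makes it vanish identically. Otherwise it is a polynomial in $-\tau$ whose leading coefficient is a positive multiple of $\det\binom{e_l}{j_k}>0$. So we can choose $\tau$ such that the assertion holds for $m=\tau$.

Let $\lambda_0,\dots,\lambda_n$ be the functionals $\ell_{\omega_j}$ of level $m$. At level $m-1$, the functionals of the columns $m-1,\omega_0,\dots,\omega_n$ are
$$\lambda_0,\quad\lambda_0+\lambda_1,\quad\dots,\quad\lambda_{n-1}+\lambda_n,\quad\lambda_n,$$
and the others are unchanged. All minors of this transition matrix are non-negative. By Cauchy--Binet, the assertion passes from $m$ to $m-1$.
\end{proof}

\begin{proposition}\label{onegap}
Let $\gamma$ be as in Theorem \ref{positive}. Fix $1\le j\le n$, $0\le t\le n+1$, and integers $\alpha_0>\dots>\alpha_{t-1}$. There is an integer $\tau$ such that $L(\alpha,j)(\gamma)\ge0$ for every level $m\le\tau$ and every continuation $\alpha_t>\dots>\alpha_{n+1}$ with $\alpha_t<\tau$.
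\end{proposition}

\begin{proof}
We will impose finitely many upper bounds on $\tau$, the first being that $\gamma_{l,d}=p_l(d)$ for $d<\tau$. Write $\phi=\phi^j$, and put
$$\nu=\prod_{k<t}(\alpha_k-x),\qquad c=\sum_{l\le\phi_t}(-1)^lp_l.$$
By Lemma \ref{growth}, $\deg c\le\phi_t\le t$. Let $T$ be the polynomial of degree $\le t$ that has the same coefficient of $x^t$ as $c$ and satisfies $T(\alpha_k)=\chi^{\le\phi_k}_{\alpha_k}(\gamma)$ for $k<t$. Then $\deg T\le\phi_t+1\le n$, and $g=(-1)^t(c-T)$ has degree $<t$. These polynomials depend neither on $m$ nor on the continuation.

For $f\in V$ set
$$\Lambda_i(f)=\sum_{k\ge i}(-1)^{k-i}r_k\ell_{\alpha_k}(f)=\sum_{k<i}(-1)^{i-1-k}r_k\ell_{\alpha_k}(f).$$
The two sums agree by \eqref{relation}. Subtracting \eqref{relation} for $f=T$ from the definition of $L(\alpha,j)$ gives
$$L(\alpha,j)(\gamma)=\Lambda_t(g)+\sum_{l=\phi_t+1}^{n-1}\Lambda_{i(l)}(p_l).$$
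Here $i(l)$ is the first index $i$ with $\phi_i\ge l$. It equals $l$ or $l+2$, and it exceeds $t$. We show that each term on the right is non-negative.

\smallskip
\emph{The term $\Lambda_t(g)$.} We may assume $g\ne0$. Put $e=\phi_t-t+2\in\{0,1,2\}$. For an integer $x\ll0$, apply \eqref{ESineq} to
$$\alpha_0,\dots,\alpha_{t-1},x,x-1,\dots,x-e,$$
with $s=\phi_t+1$ and with $\min(j,t+1)$ in place of $j$. The bounds are $\phi_0,\dots,\phi_t$ followed by $e$ more copies of $\phi_t$. The divided difference of $T$ at these $s+2$ points is zero. After subtracting it, we are left with
$$\sum_{h=0}^e(-1)^h\binom eh\frac{g(x-h)}{\nu(x-h)}\ge0.$$
Now $g/\nu$ is asymptotic to $\kappa(-x)^{-v}$ with $\kappa\ne0$ and $v\ge1$. Its $e$-th backward difference therefore has the sign of $\kappa$ for $x\ll0$. Hence $g$ is positive for $x\ll0$.

In the determinants $r_k$ with $k\ge t$, replace $N_t,\dots,N_n$ by the polynomials $\nu,(-x)\nu,\dots,(-x)^{n-t}\nu$. This multiplies them all by the same positive number and makes them block triangular. Thus $\Lambda_t(g)$ is a positive multiple of
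$$[g,\nu,(-x)\nu,\dots,(-x)^{n-t}\nu\mid\alpha_t,\dots,\alpha_{n+1}],$$
and Lemma \ref{far} applies.

\smallskip
\emph{The terms $\Lambda_i(p)$, where $t<i\le n+1$ and $p=p_l$.} Put $v_k=\ell_{\alpha_k}(p)$ for $k<i$ and $v_k=0$ for $k\ge i$. For $a\le b$ let $E_{a,b}$ be the determinant with rows
$$\big(\ell_{\alpha_k}(N_0),\dots,\ell_{\alpha_k}(N_{b-a-1}),v_k\big),\qquad a\le k\le b.$$
Since $\Lambda_i(p)=(-1)^{n-i}E_{0,n+1}$, it suffices to prove
\begin{equation}\label{triangle}
(-1)^{b-i+1}E_{a,b}\ge0\qquad\text{whenever }b\ge i-1.
\end{equation}
If $a\ge i$, then $E_{a,b}=0$.

Suppose next that $b=i-1$, and put $e=b-a$. If $\deg p<e$, then $E_{a,b}=0$. Otherwise let $\nu'=\prod_{a\le k<t}(\alpha_k-x)$, which has degree $t'\le e$. Let $p'$ be $p$ minus its remainder modulo $\nu'$. It has the same leading term as $p$. As above, $E_{a,b}$ is a positive multiple of
$$[\nu',(-x)\nu',\dots,(-x)^{e-1-t'}\nu',p'\mid\alpha_{a+t'},\dots,\alpha_{i-1}].$$
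Since $a+t'\ge t$, Lemma \ref{far} applies again.

Finally let $a<i\le b$. Write $D_{a,b}=D(\alpha_a,\dots,\alpha_b)$, the empty determinant being $1$. The Desnanot--Jacobi identity reads
$$E_{a,b}D_{a+1,b-1}=E_{a+1,b}D_{a,b-1}-E_{a,b-1}D_{a+1,b}.$$
If $D_{a+1,b-1}>0$, then \eqref{triangle} follows by induction on $b-a$. If $D_{a+1,b-1}=0$, Lemma \ref{signs} shows that $\alpha_b=\omega_h$ with $h\ge b-a$. Then the last row of $E_{a,b}$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Choose $B=\tau_0\ge\tau_1\ge\dots\ge\tau_{n+2}$ successively, so that $\tau_{t+1}$ serves in Proposition \ref{onegap} for all $j$ and all of the finitely many sequences $\alpha_0>\dots>\alpha_{t-1}$ in $[\tau_t,B]$. Let $m\le\tau_{n+2}$. If $\alpha_t<\tau_{t+1}$ for some $t$, apply the proposition with the least such $t$. If not, all the $\alpha_k$ are integers, and \eqref{ESineq} applies.
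\end{proof}

\section{Branching in Every Characteristic}\label{branching}

Fix an infinite field $\KK$ and an injective map $a\colon\ZZ\to\KK$. The modules in this section imitate equivariant modules over a symmetric algebra in characteristic zero, as studied in \cite{EFW} and \cite{SS}. No representation theory is used.

Call $u\in\ZZ^r$ \emph{strict} if $u_1>\dots>u_r$. Write $|u|=\sum u_i$, and let $\epsilon_i$ be the unit vectors. Consider a polynomial ring in $y_1,\dots,y_r$ and possibly finitely many further variables, called \emph{parameters}. Every variable has \emph{degree} $1$. In addition $y_i$ has \emph{weight} $\epsilon_i$, and the parameters have weight $0$. An \emph{$r$-module} is a finitely generated module $N$ over such a ring, graded by both degree and weight, whose weight spaces $N_u$ vanish unless $u$ is strict. It is \emph{non-negative} if all its weights have non-negative entries. We call the cohomological index in a complex the \emph{position}, and write $\simeq$ for quasi-isomorphism.

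Strictness forces $y_{i+1}^{u_i-u_{i+1}}N_u=0$. So the free $r$-module on a generator of weight $u$ is
$$P_u=\KK[y_1,\dots,y_r]/(y_2^{u_1-u_2},\dots,y_r^{u_{r-1}-u_r}).$$
It has one basis element $1_{u'}$ in each weight with $u'_1\ge u_1>u'_2\ge\dots>u'_r\ge u_r$.

Let $N$ be an $(r+1)$-module. For $\xi\in N_u$, let $f(T)\xi$ be the polynomial in $T$ of degree $\le r$, with coefficients in $N$, such that
$$f(a(u_i))\xi=y_i\xi\qquad(1\le i\le r+1).$$
The operators $f(T)$ commute with one another. Indeed, for $i\ne l$ the weight of $y_l\xi$ still has $i$-th entry $u_i$, so $f(a(u_i))f(a(u_l))\xi=y_iy_l\xi$. Hence $f(T)f(T')\xi-f(T')f(T)\xi$ vanishes on an $(r+1)\times(r+1)$ grid, and is zero. This is an instance of the construction of commuting families from separated variables due to Enriquez--Rubtsov \cite{ER} and Babelon--Talon \cite{BT}.

Take a copy $[N]_w$ of $N$ for each $w\in\ZZ^r$. On their direct sum define commuting operators of degree $1$ by
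$$x[\xi]_w=[f_\infty\xi]_w,\qquad Y_k[\xi]_w=[f(a(w_k))\xi]_{w+\epsilon_k}\quad(1\le k\le r),$$
where $f_\infty$ is the coefficient of $T^r$ in $f(T)$. Let $F_{i,k}$ be the span of the $[N_u]_w$ with $u_i\ge w_k$. It is stable under these operators, because $Y_k$ acts through $y_i$ when $u_i=w_k$. We define $\rho N$ to be the image of $\bigcap_kF_{k,k}$ modulo $\sum_kF_{k+1,k}$. Thus
$$\rho N=\bigoplus_{w\prec u}[N_u]_w,$$
where $w\prec u$ means $u_1\ge w_1>u_2\ge\dots\ge w_r>u_{r+1}$. We give $[\xi]_w$ the weight $w$ and the degree of $\xi$. The $Y_k$ now play the role of the $y_k$, and $x$ is a new parameter. The functor $\rho$ is exact and preserves finite-dimensionality. By the next lemma it also preserves finite generation, so $\rho N$ is an $r$-module.

\begin{lemma}\label{free}
We have $\rho P_u\cong\bigoplus_{w\prec u}P_w[x]$, with generators $[1_u]_w$.
\end{lemma}

\begin{proof}
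We first show that $[y_i\xi]_w\in(x,Y_1,\dots,Y_r)\rho N$ whenever $0\ne\xi\in N_v$ and $w\prec v+\epsilon_i$. If $w\not\prec v$, then $v_i=w_i-1$ and $w-\epsilon_i\prec v$, so $[y_i\xi]_w=Y_i[\xi]_{w-\epsilon_i}$.

If $w\prec v$, consider the polynomial $[f(T)\xi]_w$ modulo $(x,Y_1,\dots,Y_r)$. Its coefficient of $T^r$ vanishes. So does its value at each $a(w_k-1)$. For either $w-\epsilon_k\prec v$, and that value is $Y_k[\xi]_{w-\epsilon_k}$; or $w_k-1=v_{k+1}$, and it is $[y_{k+1}\xi]_w=0$. The polynomial is therefore zero, and we evaluate it at $a(v_i)$.

By induction on degree, the $[1_u]_w$ generate $\rho P_u$. This gives a surjection $\bigoplus P_w[x]\to\rho P_u$. We compare the two sides in a weight $w'$. Put $\lambda_i=\min(u_i,w'_i)$ and $\mu_i=\max(u_i,w'_i)$ for $i\le r$, and $\mu_{r+1}=u_{r+1}$. Measure degrees from the generators. The source has a basis indexed by the $(w,h)$ with
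$$h\ge0,\qquad\mu_{i+1}<w_i\le\lambda_i,$$
in degree $h+|w'|-|w|$. The target has a basis indexed by the $u'$ with
$$u'_1\ge\mu_1,\qquad\mu_{i+1}\le u'_{i+1}<\lambda_i,$$
in degree $|u'|-|u|$. The rule $u'_1=\mu_1+h$, $u'_{i+1}=\mu_{i+1}+\lambda_i-w_i$, familiar from the RSK correspondence, is a bijection between them. It preserves degree because $\sum\lambda_i+\sum\mu_i=|u|+|w'|$.
\end{proof}

From now on all modules are non-negative. We need a variant $\rho'$ of $\rho$ that keeps the length of the weights: append $-1$ to every weight, let the additional variable act as zero, and apply $\rho$. Both functors preserve non-negativity.

For a strict non-negative $v\in\ZZ^r$ put $Q_v=P_{(v_1+1,\dots,v_r+1,0)}$. Its weights are the $u$ with
$$u_1>v_1\ge u_2>\dots>v_r\ge u_{r+1}\ge0.$$
For other $v$ put $Q_v=0$. The nonzero $Q_v$ are exactly the $P_u$ in which $u$ ends with $0$. By Lemma \ref{free}, $\rho'Q_v=\rho P_{(v_1+1,\dots,v_r+1,0,-1)}$ is a sum of modules $Q_w[x]$.

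Given a strict non-negative $z\in\ZZ^r$, let
$$C_z^i=\bigoplus_{I\subset\{1,\dots,r\},\ \#I=i}Q_{z-\epsilon_I},\qquad\epsilon_I=\sum_{k\in I}\epsilon_k,$$
with generators in degree $r-i$. The differential $Q_v\to Q_{v-\epsilon_k}$ sends the generator to $y_k$ times the generator, with the Koszul sign.

In a strict non-negative weight $u$, this is a tensor product of $r$ two-term complexes. The $k$-th has $\KK$ in position $0$ if $u_{k+1}\le z_k<u_k$, and $\KK$ in position $1$ if $u_{k+1}<z_k\le u_k$. Its other terms are zero, and its map is the identity when both terms are present. So $C_z$ is a complex, and its homology occurs in the weights obtained by inserting one more entry $d$ into $z$. More precisely:
\begin{equation}\label{homology}
\parbox{0.82\textwidth}{$H^i(C_z)$ has one basis element for each $d\ge0$ with $z_i>d>z_{i+1}$. It has degree $d$ and weight $(z_1,\dots,z_i,d,z_{i+1},\dots,z_r)$.}
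\end{equation}
Thus $H^i(C_z)$ is finite-dimensional for $i>0$. The module $M_z=H^0(C_z)$ is free of rank one over $\KK[y_1]$, and the other variables annihilate it.

Next we give an explicit form, in our setting, of the derived saturation of Sam and Snowden \cite{SS}. Let $N$ be an $(r+1)$-module, and let $N^\infty_v$ be the part of $N[y_1^{-1}]$ of weight $(0,v)$. It is finitely generated over the parameters and is zero for all but finitely many $v$, as one sees on the free modules. Put
$$G(N)=\bigoplus_vQ_v\otimes N_v^\infty,$$
with $Q_v$ generated in degree $r$. Define $\eta\colon N\to G(N)$ by giving $\xi\in N_u$ the $v$-component $1_u\otimes y^{(0,v)-u}\xi$ if $u$ is a weight of $Q_v$, and $0$ otherwise.

To see that $\eta$ commutes with $y_i$, we need only consider the case where $u+\epsilon_i$ is a weight of $Q_v$ and $u$ is not. Then $u_i=v_i$, and $y^{(0,v)-u}$ contains the factor $y_{i+1}^{u_i-u_{i+1}}$, which kills $\xi$.

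The map $N_v^\infty\to G(N)_v^\infty$ is injective, since its $v$-component is an isomorphism. It is bijective if $N^\infty_{v'}=0$ whenever $|v'|>|v|$. Put $N^{(0)}=N$ and $N^{(i+1)}=\coker(N^{(i)}\to G(N^{(i)}))$. We obtain a bounded complex
$$\Sigma N\colon\quad G(N^{(0)})\to G(N^{(1)})\to\cdots$$
and a natural map $N\to\Sigma N$. The functors $N\mapsto N^{(i)}[y_1^{-1}]$ are exact, by induction and the snake lemma. Hence each term of $\Sigma N$ is an exact functor of $N$. On $0$-modules we set $\Sigma=0$. We extend $\Sigma$ to bounded complexes by taking total complexes, and define $\Gamma X$ as the shifted mapping cone in the triangle
$$\Gamma X\to X\to\Sigma X.$$

If $N$ is finite-dimensional, then $\Sigma N=0$ and $\Gamma N=N$. On the other hand, $\Gamma Q_v$ is exact. Indeed, the $v$-component of $\eta\colon Q_v\to G(Q_v)$ is an isomorphism, so $\eta$ is injective and its cokernel is again a sum of modules $Q_w$.

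\begin{proposition}\label{step}
Let $z\in\ZZ^r$ be strict and non-negative. Put $X=\rho C_z/x\rho C_z$ and $X'=\rho'C_z/x\rho'C_z$.
\begin{enumerate}
\item Each of $\Sigma X$ and $\Sigma X'$ is quasi-isomorphic to a finite direct sum of complexes $C_v$, with no shift of degree or position.
\item $\Gamma X'$ is exact. The homology of $\Gamma X$ is finite-dimensional and lies in position $r$ and degree $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $r=0$, then $X=\KK$ and $X'=C_z$, and everything is clear. Assume $r\ge1$.

(1) By Lemma \ref{free}, $X$ is quasi-isomorphic to the cone of $x$ on $\rho C_z$. Since $\Sigma$ kills finite-dimensional modules, we may replace $C_z$ by $M_z$ in computing $\Sigma$ of this cone. Let $\xi_d$, for $d>z_1$, be the basis of $M_z$, with $y_1\xi_d=\xi_{d+1}$. Then
$$x[\xi_d]_w=\prod_{k=1}^r\big(a(d)-a(z_k)\big)^{-1}[\xi_{d+1}]_w.$$
So $x$ is a nonzerodivisor on $\rho M_z$, and the quotient has the basis $[\xi_d]_{(d,v)}$ with $d>z_1$ and $v\prec z$. On this basis $Y_1$ raises $d$ by one. The other $Y_k$ act as zero, since the degree of each basis element equals the first entry of its weight. The quotient is thus a submodule of finite codimension in $\bigoplus_{v\prec z}M_v$. Therefore
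$$\Sigma X\simeq\bigoplus\Sigma M_v\simeq\bigoplus\Sigma C_v\simeq\bigoplus C_v.$$
The same argument, with $(z,-1)$ in place of $z$, applies to $X'$.

(2) The terms of $X'$ are sums of modules $Q_w$, so $\Gamma X'$ is exact. The term $X^i$ is a sum of modules $P_w$ with $w_r>0$, generated in degree $r-i$. We compute $\Gamma P_w$ from an analogue of the pure resolutions of \cite{EFW}.

Put $w_0=\infty$ and $w_{r+1}=0$, and let $w^{(k)}$ be $(w_1,\dots,w_{r+1})$ with $w_k$ omitted. Let $W_k$ be the set of strict sequences of length $r$ with one entry in each interval $[w_l,w_{l-1})$, for $1\le l\le r+1$ and $l\ne k$. The weights of $P_{w^{(k)}}$ form the set $W_k\sqcup W_{k+1}$ for $k\le r$, and those of $P_w$ form $W_{r+1}$. So the monomial maps give an exact sequence
$$0\to P_w\to P_{w^{(r)}}\to\dots\to P_{w^{(1)}}\to H\to0,$$
where $H$ has the finite set of weights $W_1$. The $r$ middle terms are modules $Q_v$, so $\Gamma P_w\simeq H[-r]$. Every $w'\in W_1$ has $|w'|\le|w|-r$, so $H$ lies in degrees $\le-i$.

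It follows that $\Gamma X$ has homology only in the positions $r+i$ with $i\ge0$, and that $H^{r+i}(\Gamma X)$ is finite-dimensional and lies in degrees $\le-i$. But $X$ has no homology in negative degrees, and by (1) neither does $\Sigma X$. Hence neither does $\Gamma X$.
\end{proof}

\section{Proof of the Existence Theorem}\label{existenceproof}

\begin{proof}[Proof of Theorem \ref{existence}]
After twisting we may take $m=0$. Let $z=(z_1>\dots>z_r)$ be the integers among the terms of $\zeta$. Let $J=\{j_0<\dots<j_r\}$ be the set of $j$ such that $\omega_j$ is not a term of $\zeta$. Then the nonzero entry of $\pi^\zeta$ in column $\omega_{j_k}$ lies in row
$$i_k=j_k+r-k.$$
Note that $i_0\le\dots\le i_r$.

For $0\le t\le n$ put $\rho_t=\rho$ if $t\in J$, and $\rho_t=\rho'$ otherwise. Write $x_t$ for the parameter that $\rho_t$ introduces. Then
$$E=\rho_n\cdots\rho_0C_z$$
is a complex of $0$-modules, that is, of finitely generated graded modules over $S=\KK[x_0,\dots,x_n]$. Let $\cF$ be the sheaf associated to
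$$M=H^0(E)=\rho_n\cdots\rho_0M_z.$$
The other homology of $E$ has finite length, so the sheafification of $E$ is quasi-isomorphic to $\cF$. We will show that $\gamma(\cF)=\pi^\zeta$.

\smallskip
\emph{A filtration by Cohen--Macaulay modules.} Define $X_0=C_z$ and $X_{t+1}=\Sigma\rho_tX_t$, and put
$$E_t=\rho_n\cdots\rho_tX_t,\qquad U_t=\rho_n\cdots\rho_{t+1}\Gamma\rho_tX_t.$$
We have $E_0=E$, $E_{n+1}=X_{n+1}=0$, and triangles $U_t\to E_t\to E_{t+1}$.

We claim that $x_0,\dots,x_{t-1}$ is a regular sequence on the terms of $X_t$, and that $\overline X_t=X_t/(x_0,\dots,x_{t-1})$ is a complex of sums of modules $Q_v$, quasi-isomorphic to a direct sum of complexes $C_v$. This holds for $t=0$. Our functors are exact, so they preserve regular sequences of parameters and commute with reduction modulo them. If the claim holds for $t$, then $x_t$ is a nonzerodivisor on the terms of $\rho_t\overline X_t$ by Lemma \ref{free}, and
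$$\rho_t\overline X_t/(x_t)\simeq\bigoplus\rho_tC_v/(x_t).$$
Applying $\Sigma$ and Proposition \ref{step}(1) gives the claim for $t+1$.

Now apply $\rho_n\cdots\rho_{t+1}\Gamma$ instead, and use Proposition \ref{step}(2). We find that $x_0,\dots,x_t$ is a regular sequence on the terms of $U_t$, and that $U_t/(x_0,\dots,x_t)$ is exact if $t\notin J$. If $t=j_k$, the sequences $v$ have length $r-k$. So the homology of $U_t/(x_0,\dots,x_t)$ lies in position $r-k$ and degree $0$, and has some finite dimension $b_k$.

By Nakayama's lemma, applied one variable at a time, $U_t$ is exact for $t\notin J$. Likewise $U_{j_k}$ has just one homology module, in position $r-k$, and this module is free over $\KK[x_0,\dots,x_{j_k}]$ on $b_k$ generators of degree $0$.

\smallskip
\emph{The cohomology table.} Let $\mm=(x_0,\dots,x_n)$. The only local cohomology of the complex $U_{j_k}$ is $H_\mm^{i_k+1}$. It vanishes in degrees $d\ge0$, and has dimension $b_k\binom{-1-d}{j_k}$ in degree $d<0$. Since the $i_k$ are weakly increasing, descending induction on $t$ shows that all the connecting maps $H^i_\mm(E_{t+1})\to H^{i+1}_\mm(U_t)$ vanish. So the dimension of $H^i_\mm(E)_d$ is the sum of the dimensions of the $H^i_\mm(U_t)_d$.

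We have $E_d=0$ for $d<0$. The exact sequence
$$H^i_\mm(E)_d\to H^i(E)_d\to H^i(\cF(d))\to H^{i+1}_\mm(E)_d\to H^{i+1}(E)_d$$
now gives
$$
h^i\cF(d)=
\begin{cases}
\dim H^i(E)_d&\text{if }d\ge0,\\[2pt]
\sum_{k:\,i_k=i}b_k\binom{-1-d}{j_k}&\text{if }d<0.
\end{cases}
$$
Together with \eqref{homology}, this shows that the extended table of $\cF$ vanishes wherever $\pi^\zeta$ does. Its Hilbert polynomial is thus killed by every $\ell_{\zeta_i}$, and so is a multiple of that of $\pi^\zeta$. Each column has at most one nonzero entry, so $\gamma(\cF)$ is the same multiple of $\pi^\zeta$.

To see that the multiple is $1$, put $\Delta_J(u)=\det\binom{u_i+j}{j}$, with $j\in J$ in decreasing order. Let $J'=\{j-1\mid j\in J,\ j>0\}$. Subtracting from each row the one after it gives
$$\Delta_J(u)=\sum_w\Delta_{J'}(w),$$
summed over $w\prec u$ if $0\in J$, and over $w\prec(u,-1)$ otherwise. By induction, $\rho_n\cdots\rho_0$ multiplies the dimension of a weight space of weight $u$ by $\Delta_J(u)$. So for $d\gg0$ we have $\dim M_d=\Delta_J(d,z)$, which is $\pi^\zeta_{0,d}$ by Lemma \ref{signs}.

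\smallskip
\emph{A model over $\ZZ$.} Choose $c\ge0$ with $\pi^\zeta_{i,c-i}=0$ for all $i>0$. Then $\cF$ is $c$-regular, whatever $\KK$ and $a$ may be, so $M_{\ge c}=\bigoplus_{d\ge c}H^0(\cF(d))$ has a linear resolution. In particular the multiplication $\varphi\colon S_1\otimes M_c\to M_{c+1}$ is onto, and
\begin{equation}\label{presentation}
M_{\ge c}=\coker(S\otimes\ker\varphi\to S\otimes M_c).
\end{equation}
By construction, $M$ has a basis indexed by patterns of interlacing sequences, independently of $\KK$ and $a$. In this basis the entries of $\varphi$ are universal integer polynomials in the $a(i)$ and the $(a(i)-a(j))^{-1}$, where $-1\le i,j\le c$ and $i\ne j$.

Let $\theta$ be a root of unity of prime order $p>c+1$, and let $A=\ZZ[\theta]$. The elements $a(i)=(\theta^i-1)/(\theta-1)$, for $-1\le i\le c$, have differences that are units in $A$. So $\varphi$ is defined over $A$. At each geometric point of $\operatorname{Spec}A$, these values extend to an injective map on $\ZZ$, and the preceding results apply. Hence $\varphi$ is a split surjection over $A$, and its kernel commutes with base change.

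Formula \eqref{presentation} therefore defines a graded $A[x_0,\dots,x_n]$-module whose geometric fibers are the modules $M_{\ge c}$. Its graded pieces have constant fiber dimension, so it is flat over $A$. All fibers of the associated sheaf $\cF_A$ have cohomology table $\pi^\zeta$. By Grauert's theorem \cite[III.12.9]{H}, $H^i(\cF_A(d))$ is a projective $A$-module of rank $\pi^\zeta_{i,d}$. The direct image of $\cF_A$ on $\PP^n_\ZZ$ has the required properties, with $k=p-1$.
\end{proof}

\end{document}
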